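\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage{float}
\usepackage[all]{xy}
\usepackage{geometry}

\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Proj}{Proj}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator{\Mat}{Mat}
\DeclareMathOperator{\Sym}{Sym}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\bA}{\mathbb{A}}
\newcommand{\bF}{\mathbb{F}}
\newcommand{\bG}{\mathbb{G}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\sE}{\mathcal{E}}
\newcommand{\sG}{\mathcal{G}}
\newcommand{\sO}{\mathcal{O}}
\newcommand{\sT}{\mathcal{T}}
\newcommand{\sX}{\mathcal{X}}
\newcommand{\sY}{\mathcal{Y}}
\newcommand{\oG}{\overline{G}}
\newcommand{\oK}{\overline{K}}
\newcommand{\oL}{\overline{L}}
\newcommand{\oN}{\overline{N}}
\newcommand{\oY}{\overline{Y}}
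\newcommand{\pet}{\pi^{\text{\rm\'et}}}
\renewcommand{\geq}{\geqslant}
\renewcommand{\leq}{\leqslant}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\title[A converse to the specialization theorem]{Groups of Lie type and a converse to Grothendieck's specialization theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $X$ be smooth and projective over a discrete valuation ring of residue characteristic $p$. By Grothendieck's theory, if the geometric generic fibre has finite fundamental group, then the kernel of the specialization map is generated by elements of $p$-power order. We prove that a surjection of finite groups $G\to G/N$ is the specialization map of a family of surfaces, both in mixed and in equal characteristic, whenever $N$ is an extension of a central product of quasisimple groups of Lie type in characteristic $p$ by a $p$-group. Hence Grothendieck's condition is necessary and sufficient for kernels that are linear of degree $n$, if $p\geq 2n+2$. As an application, every finite simple group of Lie type is the fundamental group of a surface in characteristic $0$ which has a smooth projective model with trivial fundamental group scheme. The method is to degenerate the Lang torsor of a semisimple group.
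\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}
Let $R$ be a complete discrete valuation ring with fraction field $K$ and residue field $k=\overline{\bF}_p$. Let $X$ be a smooth and proper $R$-scheme with geometrically connected fibres. Grothendieck proved in \cite[Expos\'e X]{SGA1} that the specialization map
$$sp:\pet(X_{\oK})\to\pet(X_k)$$
is surjective, and bijective on maximal prime-to-$p$ quotients. Suppose that $G=\pet(X_{\oK})$ is finite and let $N$ be the kernel of $sp$. The same theorem, applied to the \'etale cover of $X$ with group $G/N$, shows that $N$ has no nontrivial quotient of order prime to $p$. In other words $N$ is a \emph{quasi-$p$ group}: it is generated by its elements of $p$-power order. This article is concerned with the converse question. Which surjections $G\to G/N$ with quasi-$p$ kernel are specialization maps?

Every finite group is the fundamental group of a smooth projective variety, by the construction of Godeaux and Serre \cite{Se58}. Raynaud \cite{Ra79} adapted the construction to finite flat group schemes over $R$; see also \cite{Ba26} for group schemes over a field. In the families obtained from a finite flat group scheme, $N$ is the generic fibre of the identity component, so it is a $p$-group. For curves there are many covers with nonsolvable group and bad reduction \cite{Ra99}, but there the fundamental groups are infinite. We know of no example in the literature where $G$ is finite and $N$ is not solvable.

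By a \emph{simple group of Lie type} we mean a nonabelian simple group which is the quotient of $H^F$ by its centre, where $H$ is a simple and simply connected algebraic group over $k$ and $F$ is a surjective endomorphism with finite fixed group $H^F$. Thus the characteristic is always $p$. The Suzuki and Ree groups are included and the Tits group is not. A finite group is \emph{semisimple of Lie type} if it is perfect and its quotient by its centre is a product, possibly empty, of simple groups of Lie type. We write $O_p(N)$ for the largest normal $p$-subgroup of $N$. We will prove the following result, for every prime $p$.

\begin{theorem}\label{main}
Let $G$ be a finite group and $N$ a normal subgroup such that $N/O_p(N)$ is semisimple of Lie type. Then there exist a complete discrete valuation ring $R$ with residue field $k$, a smooth projective $R$-scheme $X$ whose fibres are geometrically connected surfaces, and an isomorphism $\pet(X_{\oK})\simeq G$ which carries the kernel of $sp$ onto $N$. One can prescribe $R$ to be of characteristic $0$, or of characteristic $p$.
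\end{theorem}

Nothing is assumed about $G/N$ or about the extension. For linear groups of small degree this answers the question completely.

\begin{corollary}\label{converse}
Let $N$ be a normal subgroup of a finite group $G$. Assume that there is a homomorphism $N\to\GL_n(k)$ whose kernel is a $p$-group, with $n\geq1$ and $p\geq 2n+2$. Then $G\to G/N$ is the specialization map of a smooth projective family of mixed characteristic $(0,p)$ if and only if $N$ is a quasi-$p$ group. The same holds in equal characteristic $p$.
\end{corollary}

The corollary applies, for such $p$, to all finite subgroups $N$ of $\GL_n(k)$ or of $\GL_n(\mathbb Z/p^m)$. We do not settle the question for arbitrary quasi-$p$ kernels, such as alternating groups of large degree.

Theorem \ref{main} also bears on the problem of extending torsors. For $x\in X(R)$ there is a faithfully flat morphism of fundamental group schemes
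$$\psi:\pi(X_K,x_K)\to\pi(X,x)_K$$
(see \cite{AEG20}). Antei and Calvo-Monge \cite{AC20} prove that $\psi$ is an isomorphism on prime-to-$p$ quotients, and they raise the question of its injectivity. Torsors that do not extend can already be extracted from the covers of curves mentioned above. In \S\ref{sec:app} we show that injectivity fails even for finite fundamental groups: the source of $\psi$ can be any simple group of Lie type while the target is trivial.

The idea of the proof is the following. A nonabelian simple group has only \'etale finite flat models, so it cannot be degenerated as a group. However, by Lang's theorem the classifying stack of $H^F$ is the quotient of $H$ by the action $h\cdot x=hxF(h)^{-1}$, and the \emph{variety} $H$ does degenerate, to its asymptotic cone. This cone is affine and smooth outside codimension three, which leaves exactly enough room for smooth projective surfaces. The subgroup $O_p(N)$ is treated by a second degeneration, and the two are composed inside a Hilbert scheme (see Figure \ref{fig}).

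\begin{figure}[H]
$$\xymatrix@C=4.5pc{
\txt{over $K$\\ $\pet=G$}\ar@{~>}[r]^-{\text{\S\ref{sec:model}}}\ar@{-->}@/_2.2pc/[rr]_-{\text{\S\ref{sec:lift}}}
&\txt{over $k((t))$\\ $\pet=G/O_p(N)$}\ar@{~>}[r]^-{\text{\S\ref{sec:cone}}}
&\txt{over $k$\\ $\pet=G/N$}}$$
\caption{The two degenerations in the proof of Theorem \ref{main}.}\label{fig}
\end{figure}

Several ingredients are borrowed. The degeneration of $H$ is due to Popov and Vinberg \cite{Po86,Vi95}; see \cite[Chapter 6]{BK05} for positive characteristic. Its Frobenius-twisted quotient is closely related to the zip stacks of \cite{PWZ11}. Projective approximations of classifying stacks of reductive groups are in \cite{Ek09,ABM21}, and the group scheme of \S\ref{sec:model} is in the spirit of Larson's Hopf orders \cite{La76}. Nori \cite{No94} used the Lang torsor for the analogous problem on the affine line, Abhyankar's conjecture, which Raynaud solved in \cite{Ra94}.

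The degenerations are constructed in \S\ref{sec:deg} and Theorem \ref{main} is proved in \S\ref{sec:proof}. Corollary \ref{converse} is proved in \S\ref{sec:app}. For a scheme over $\bA^1=\Spec k[t]$ or over $k[[t]]$, the subscript $0$ denotes the fibre at $t=0$.

\section{Degenerations of a finite group and of its Lang torsor}\label{sec:deg}

From now until the end of \S\ref{sec:proof}, $G$ and $N$ are as in Theorem \ref{main}, and we may assume $G\neq1$. We set
$$P=O_p(N),\qquad \oG=G/P,\qquad \oN=N/P.$$
The centre of $\oN$ has order prime to $p$.

\subsection{A short reminder on groups of Lie type}\label{sec:lie}
Let $H_1$ be a pinned, simple and simply connected group over $k$. If $H_1$ has type $B_2$ or $F_4$ and $p=2$, or type $G_2$ and $p=3$, let $\theta$ be the special isogeny of $H_1$, whose square is the $p$-Frobenius. Otherwise let $\theta$ be the $p$-Frobenius. Call a simple $H_1$-module \emph{basic} if the coordinates of its highest weight lie in $[0,p-1]$ and, when $\theta$ is special, vanish at the long simple roots.

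Every simple group of Lie type $\Sigma$ is the central quotient of some $H_1^{F_1}$ with $F_1=\gamma\theta^m$, where $\gamma$ is a pinned automorphism and $m\geq1$. We use three theorems of Steinberg; see \cite[\S\S2.2, 2.5, 6.1]{GLS98} for the first two and \cite{St63}, \cite[\S13]{St68} for the third.
\begin{enumerate}
\item[(S1)] $H_1^{F_1}$ is the quotient of the universal central extension of $\Sigma$ by the $p$-part of its centre.
\item[(S2)] $\Aut(H_1^{F_1})$ is generated by $\theta$, by the pinned automorphisms commuting with $\gamma$, and by the $F_1$-fixed points of the adjoint group.
\item[(S3)] The simple $kH_1^{F_1}$-modules are, without repetition, the tensor products $\bigotimes_{j=0}^{m-1}(\theta^j)^*D_j$ with all $D_j$ basic.
\end{enumerate}

\begin{proposition}\label{group}
There exist a simply connected semisimple group $H$ over $k$, a surjective endomorphism $F$ of $H$, and a smooth affine group $\oL\supset\oG$ acting on the variety $H$, with the following properties.
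\begin{enumerate}
\item $F$ has finitely many fixed points and nilpotent differential, and it preserves each of two opposite Borel subgroups.
\item The identity component $\oL^0$ is the quotient of $H$ by a finite \'etale central subgroup and acts by $h\cdot x=hxF(h)^{-1}$. The group $\oG$ acts by group automorphisms of $H$.
\item $\oL=\oL^0\oG$, the group $\oL^0\cap\oG=\oN$ is the image of $H^F$, and the orbit map of $1\in H$ gives isomorphisms $\oL^0/\oN\simeq\oL/\oG\simeq H$.
\item Every semisimple $k\oG$-module of finite dimension extends to an $\oL$-module.
\end{enumerate}
\end{proposition}

\begin{proof}
For a simple group $\Sigma$ as above, consider the automorphism
$$c(x_1,\dots,x_m)=(\gamma x_m,x_1,\dots,x_{m-1})$$
of $H_1^m$ and the endomorphism $c\circ\theta^{\times m}$. The map $x\mapsto(x,\theta x,\dots,\theta^{m-1}x)$ identifies $H_1^{F_1}$ with the fixed group of the latter. Let $(H,F)$ be the product of these pairs over the simple factors of $\oN/Z(\oN)$, with the same choice for isomorphic factors. Then (1) holds. Let $\mathcal R$ be the set of isomorphism classes of external tensor products of basic modules for the simple factors of $H$. It is stable under $\Aut(H)$. By (S3), restriction is a bijection from $\mathcal R$ to the set of classes of simple $kH^F$-modules.

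Let $\Aut(H,F)$ be the group of algebraic automorphisms of $H$ commuting with $F$. We claim that $\Aut(H,F)\to\Aut(H^F)$ is bijective. It is surjective by (S2). Indeed $c^{-1}$ induces $\theta$ on the fixed group, while the other generators in (S2) and the permutations of isomorphic factors visibly extend. An element of the kernel fixes every class in $\mathcal R$, so it acts trivially on the Dynkin diagram and is conjugation by some $h\in H(k)$. By Schur's lemma $h$ acts as a scalar on every member of $\mathcal R$. Hence $h$ is central, which proves the claim.

By (S1) there is a surjection $\partial:H^F\to\oN$ with central kernel, and the conjugation action of $\oG$ on $\oN$ lifts uniquely to $H^F$. By the claim, $\oG$ acts on $H$ commuting with $F$, and $\partial(h)$ acts as conjugation by $h$. The elements $(h^{-1},\partial h)$, for $h\in H^F$, therefore form a normal subgroup of $H\rtimes\oG$. Let $\oL$ be the quotient. It acts on $H$ by $(h,g)\cdot x=h\,g(x)F(h)^{-1}$. The Lang map $h\mapsto hF(h)^{-1}$ is surjective \cite[Theorem 10.1]{St68}, and it is \'etale because $dF$ is nilpotent. This gives (2) and (3).

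A semisimple $k\oG$-module $M$ is semisimple over $H^F$ by Clifford's theorem, so
$$M=\bigoplus_{D\in\mathcal R}D\otimes\Hom_{H^F}(D,M).$$
Thus the action of $H^F$ has exactly one extension to $H$ which is a direct sum of members of $\mathcal R$. By uniqueness this extension is compatible with the action of $\oG$. We obtain an action of $H\rtimes\oG$, and it factors through $\oL$.
\end{proof}

We call the $\oN$-torsor $\oL^0\to H$ the \emph{Lang torsor}. If $\oN=1$ then $H$ is trivial, and in the next subsection $V=V^\circ=\bA^1$.

\subsection{The asymptotic cone}\label{sec:cone}
Let $B=TU$ and $TU^-$ be opposite Borel subgroups preserved by $F$. Let $\alpha_1,\dots,\alpha_r$ be the simple roots, $\omega_1,\dots,\omega_r$ the fundamental weights, and $\mu:\bG_m\to T$ the sum of the positive coroots. Put $m_i=\langle\omega_i,\mu\rangle$. Let $\rho_i:H\to\SL(W_i)$ be the simple module of highest weight $\omega_i$. We write $e_i=w_i\otimes w_i^\vee$ for the $T$-equivariant projector onto its highest weight line $kw_i$. Let
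$$V\subset\prod_i\End(W_i)\times\bA^1$$
be the reduced closure of the image of $H\times\bG_m$ under $(h,t)\mapsto((t^{m_i}\rho_i(h))_i,t)$. We write its points as $((x_i)_i,t)$, and we let $V^\circ$ be the open subset where no $x_i$ is zero. The next proposition collects known properties of Vinberg's monoid. We include a proof valid in every characteristic.

\begin{proposition}\label{cone}
\begin{enumerate}
\item The open subset $\{t\neq0\}$ of $V$ is $H\times\bG_m$. The action of $H\times H$ by translations and the automorphisms of $H$ extend to $V$ and preserve $V^\circ$. In particular $\oL$ acts on $V$ and $V^\circ$.
\item The map $(v,s,u,t)\mapsto(vs\mu(t)^{-1}u,t)$ extends to an open immersion $\chi:U^-\times T\times U\times\bA^1\to V^\circ$.
\item $V^\circ$ is smooth over $\bA^1$, the fibre $V_0^\circ$ is irreducible, and every irreducible component of $V_0\setminus V_0^\circ$ has dimension at most $\dim H-3$.
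\end{enumerate}
\end{proposition}

\begin{proof}
We first check that $H/B\to\prod\bP(W_i)$ is a closed immersion. The stabilizer of $(kw_i)_i$ has reduced subgroup $B$, and its Lie algebra is $T$-stable. Let $\beta$ be a positive root. The coroot $\beta^\vee$ is primitive in the coroot lattice, so $\langle\omega_i,\beta^\vee\rangle$ is prime to $p$ for some $i$. For Chevalley root vectors we get $X_\beta X_{-\beta}w_i=\langle\omega_i,\beta^\vee\rangle w_i\neq0$. Hence $X_{-\beta}$ is not in that Lie algebra, and the stabilizer is $B$. The same argument applies to the lines $kw_i^\vee$ and the opposite Borel subgroup.

The matrix $t^{m_i}\rho_i(\mu(t)^{-1})$ is polynomial in $t$, with value $e_i$ at $t=0$. So $\chi$ is a morphism to the open set $V^{\rm cell}\subset V$ where all the functions $\Delta_i=w_i^\vee(x_iw_i)$ are invertible. On $V^{\rm cell}$ the lines spanned by the $x_iw_i$ and by the $w_i^\vee x_i$ define points of the big cells of the two flag varieties. This gives a $(U^-\times U)$-equivariant morphism $V^{\rm cell}\to U^-\times U$. Consequently $V^{\rm cell}=U^-\times\Theta\times U$, where the fibre $\Theta$ over $(1,1)$ is integral. The image of $H$ in $\prod\End(W_i)$ is closed, so $\Theta\cap\{t\neq0\}$ is the image of $T\times\bG_m$. Now $\chi:T\times\bA^1\to\Theta$ is a section of $((\Delta_i)_i,t):\Theta\to\bG_m^r\times\bA^1=T\times\bA^1$ with dense image, hence an isomorphism. This proves (2).

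The kernel of $\prod\rho_i$ is supported on the centre, which lies in the big cell of $H$, so it is trivial by (2). Thus $V\cap\{t\neq0\}=H\times\bG_m$. The ring $k[V]$ is generated over $k[t]$ by the products of $t^{m_i}$ with the matrix coefficients of $\rho_i$. Translations preserve each of these spaces of functions, and automorphisms of $H$ permute them. This proves (1).

Let $x\in V_0(k)$. It is the limit of a $k((z))$-point $(h,t)$ of $H\times\bG_m$, where $t$ has valuation $a>0$. By the Cartan decomposition, $h=h_1\lambda(z)^{-1}h_2$ with $h_1,h_2\in H(k[[z]])$ and $\lambda$ a dominant cocharacter. Write $a\mu-\lambda=\sum b_i\alpha_i^\vee$. The diagonal matrix $t^{m_i}\rho_i(\lambda(z)^{-1})$ is integral, and its entry at $w_i$ has valuation $b_i$, so $b_i\geq0$. Every other weight of $W_i$ is at most $\omega_i-\alpha_i$, so the other diagonal entries have valuation at least $b_i+\langle\alpha_i,\lambda\rangle$. This number is positive, because when $b_i=0$ we have
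$$\langle\alpha_i,\lambda\rangle=2a-\sum_{j\neq i}b_j\langle\alpha_i,\alpha_j^\vee\rangle\geq2a.$$
Hence $x$ is an $(H\times H)$-translate of $(\epsilon_ie_i)_i$ for some $\epsilon_i\in k$.

If no $\epsilon_i$ vanishes, $x$ lies in the orbit of $\chi(1,1,1,0)$. Therefore $V^\circ_0$ is a single orbit and $V^\circ$ is covered by translates of $V^{\rm cell}$. Otherwise the nonzero $x_i$ are determined by at most $r-1$ scalars and by points of two partial flag varieties, each of dimension less than $\dim H/B$. Such $x$ form a set of dimension at most $(r-1)+2(\dim H/B-1)=\dim H-3$.
\end{proof}

Near the generic point of $V_0^\circ$ the Lang torsor has solvable monodromy. This is an analogue of the canonical subgroup of an elliptic curve with ordinary reduction.

\begin{proposition}\label{borel}
There is an \'etale morphism $V'\to V^\circ$ such that $V_0'\to V^\circ_0$ is a nonempty open immersion and the pullback of the Lang torsor to $V'\cap\{t\neq0\}$ is induced from a torsor under the solvable group $B^F$.
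\end{proposition}

\begin{proof}
Define $\Phi:U^-\times T\times U\times\bA^1\to V^\circ$ by
$$\Phi(v,s,u,t)=\chi(v,s,u,t)\,F(v)^{-1}.$$
It agrees with $\chi$ on $\{v=1\}$. It also agrees with $\chi$ on $U^-\times\{(1,1,0)\}$, since $e_i\rho_i(v')=e_i$ for all $v'\in U^-$. So $\Phi$ and $\chi$ have the same differential at $(1,1,1,0)$, and this point belongs to the \'etale locus $V'$ of $\Phi$. On the fibre $t=0$ the map $\Phi$ is injective on field-valued points: the images of the $x_i$ are the lines spanned by $\rho_i(v)w_i$, these determine $v$, and then Proposition \ref{cone}(2) determines $(s,u)$. Hence $V_0'\to V_0^\circ$ is an open immersion.

For $t\neq0$ the $H$-component of $\Phi$ is $vbF(v)^{-1}$, where $b=s\mu(t)^{-1}u\in B$. Left multiplication by $v$ identifies the pullbacks of the Lang torsor along $b$ and along $vbF(v)^{-1}$. Over $B$ the Lang torsor is induced from the Lang map $B\to B$, which is a $B^F$-torsor.
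\end{proof}

\subsection{A finite flat model of $G$}\label{sec:model}
Let $P=P_1\supset\dots\supset P_{l+1}=1$ be part of a chief series of $G$. Each $M_i=P_i/P_{i+1}$ is a simple $\bF_pG$-module, so $P$ acts trivially on it. Thus $M=\bigoplus M_i\otimes k$ is a semisimple $k\oG$-module, and we extend it to $\oL$ by Proposition \ref{group}(4). Let $A\simeq\alpha_p^{\dim M}$ be the Frobenius kernel of the vector group $M$, and set
$$G_0=A\rtimes\oG\ \subset\ L=A\rtimes\oL.$$
The group scheme $L$ acts on $V$ through $\oL$, and $H=L/G_0$.

\begin{proposition}\label{model}
There exist a complete discrete valuation ring $R_0$ with residue field $k$, of prescribed characteristic $0$ or $p$, and a finite flat $R_0$-group scheme $\sG$ with a homomorphism $\sG\to\oG$, whose generic fibre is $G\to\oG$ and whose special fibre is $G_0\to\oG$.
\end{proposition}

\begin{proof}
For $1\leq i\leq l+1$ define recursively
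$$c_i=(p-1)\sum_{i'<i}n_{i'}\dim M_{i'},\qquad n_i=2c_i+1.$$
Let $R_0$ be $k[[\varpi]]$ or $W(k)[\varpi]/(\varpi^{n_{l+1}}-p)$, and let $[\,\cdot\,]:\bF_p\to R_0$ be the Teichm\"uller map. Choose set-theoretic sections $\sigma_i:G/P_i\to G/P_{i+1}$ with $\sigma_i(1)=1$, and define $a_i:G\to M_i$ by $gP_{i+1}=a_i(g)\sigma_i(gP_i)$. Then $g\mapsto(\bar g,a_1(g),\dots,a_l(g))$ is a bijection from $G$ to $\oG\times\prod M_i$, and
$$a_i(gh)=a_i(g)+\bar g\,a_i(h)+\phi_i(gP_i,hP_i)$$
for some function $\phi_i$. Choose bases of the $M_i$, let $a_{ij}$ be the coordinates of $a_i$, and put $y_{ij}=\varpi^{n_i}[a_{ij}]$.

Let $\sO_i\subset\Map(G/P_i,R_0)$ be the subalgebra generated over $\Map(\oG,R_0)$ by the $y_{i'j}$ with $i'<i$. The monomials in the corresponding $[a_{i'j}]$ with exponents less than $p$ form a basis of $\Map(G/P_i,R_0)$ over $\Map(\oG,R_0)$. Hence $\sO_i$ contains $\varpi^{c_i}\Map(G/P_i,R_0)$, and
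$$\sO:=\sO_{l+1}=\Map(\oG,R_0)[y_{ij}]/(y_{ij}^p-\varpi^{(p-1)n_i}y_{ij}).$$
If $(\bar g_{jj'})$ is the matrix of $\bar g$ on $M_i$, then
$$y_{ij}(gh)=y_{ij}(g)+\sum_{j'}[\bar g_{jj'}]\,y_{ij'}(h)+\varpi^{n_i}[\phi_{ij}(gP_i,hP_i)]+p\,\epsilon_{ij}(g,h)$$
for a function $\epsilon_{ij}:G\times G\to R_0$. By the choice of the $n_i$, the last two terms lie in $\varpi(\sO\otimes\sO)$. So the multiplication of $G$ extends to $\sG=\Spec\sO$. The unit extends, and so does the inverse, which is the $(|G|-1)$-th power map. Modulo $\varpi$ the two displayed formulas describe $A\rtimes\oG$.
\end{proof}

\section{Proof of Theorem \ref{main}}\label{sec:proof}

\subsection{A projective quotient}\label{sec:git}
Fix a closed embedding $L\subset\SL_\nu$. Let $L$ act on $\Mat_\nu(k)$ by left multiplication and trivially on $k$. Put $c=\dim H+3$.

\begin{lemma}\label{module}
There is a finite-dimensional $L$-module $E$ which is projective as a $G_0$-module and has an $L$-equivariant surjection onto $(\Mat_\nu(k)\oplus k)^{\oplus c}$.
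\end{lemma}

\begin{proof}
The $L$-module $Q_1=k[L/\oL]$ restricts to the regular representation of $A$, which is projective. The finite group $\oG$ lies in $\SL_\nu(\bF_q)$ for some $q$. The Steinberg module of $\SL_\nu(\bF_q)$ is projective and extends to $\SL_\nu$ \cite{St63}. We restrict it to $\oL$ and inflate it to an $L$-module $Q_2$. Then $Q=Q_1\otimes Q_2$ is projective over $G_0$, because
$$\Hom_{G_0}(Q,-)=\Hom_{\oG}(Q_2,\Hom_A(Q_1,-))$$
is exact. Take $E=Q\otimes Q^\vee\otimes(\Mat_\nu(k)\oplus k)^{\oplus c}$, with the surjection induced by the trace.
\end{proof}

Let $(g_j,z_j)$, $1\leq j\leq c$, be the components of this surjection. Then $z_j$ and $\det g_j$ are invariants in $k[E]=\Sym E^\vee$. Put $\bP(E)=\Proj k[E]$ and $n=\dim\bP(E)$. Let $\Omega\subset\bP(E)$ be the union of the open sets $\Omega_j=\{z_j\det g_j\neq0\}$. Its complement has codimension $c$. We set
$$C=(k[V]\otimes k[E])^L,\qquad Z=\Proj C,$$
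with the grading coming from $k[E]$. Since $H=L/G_0$, evaluation at $1\in H$ gives
\begin{equation}\label{generic}
C[t^{-1}]=k[E]^{G_0}[t,t^{-1}].
\end{equation}

\begin{proposition}\label{quotient}
The scheme $Z$ is projective over $\bA^1$. It has an open subscheme $Z^\circ$, smooth of relative dimension $n$, such that $V^\circ\times\Omega\to Z^\circ$ is an $L$-torsor. The fibre $Z_0^\circ$ is irreducible and $\dim(Z_0\setminus Z_0^\circ)\leq n-3$.
\end{proposition}

\begin{proof}
We take invariants first under the finite group scheme $A$ and then under the reductive group $\oL$. By \cite[Appendix to Chapter 1]{MFK94}, the algebra $C$ is finitely generated and the semistable locus of $V\times\bP(E)$ surjects onto $Z$. The degree zero part of $C$ is $k[t]$, by \eqref{generic} and because $V\to\bA^1$ is surjective. Hence $Z$ is projective over $\bA^1$.

The quotient $\oL\backslash\GL_\nu$ is affine \cite{Ri77}. It is finite and surjective over $L\backslash\GL_\nu$, which is therefore affine too. The map $g_j/z_j:V\times\Omega_j\to\GL_\nu$ is affine and equivariant. By descent along the $L$-torsor $\GL_\nu\to L\backslash\GL_\nu$, the scheme $V\times\Omega_j$ is an $L$-torsor over the spectrum of its ring of invariants, which is the open subset $\{z_j\det g_j\neq0\}$ of $Z$.

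Let $Z^\circ$ be the image of $V^\circ\times\Omega$. It is smooth over $\bA^1$ because it has a faithfully flat cover of finite type which is smooth over $\bA^1$. Its relative dimension is $n$ because $\dim L=\dim H$, and $Z_0^\circ$ is irreducible because $V_0^\circ\times\Omega$ is. Finally, $Z_0\setminus Z_0^\circ$ is the union of $((V_0\setminus V_0^\circ)\times\Omega)/L$ and of the image of a subset of $V_0\times(\bP(E)\setminus\Omega)$. The first has dimension at most $n-3$ by Proposition \ref{cone}(3). The second has dimension at most $\dim H+n-c=n-3$.
\end{proof}

We need equations on $Z$ that can later be lifted to $R_0$. Since $R_0$ is complete, lifting idempotents gives a projective $\sG$-module $\sE$, free over $R_0$, with $\sE\otimes k=E$. Let $I\subset k[E]^{G_0}$ be the image of $(\Sym\sE^\vee)^{\sG}$. It is a graded $k$-subalgebra. Using \eqref{generic}, put $C'=C\cap I[t,t^{-1}]$.

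\begin{lemma}\label{system}
There exist $d>0$ and a finite-dimensional $k$-subspace $\mathfrak d\subset C'_d$ such that $\sO_Z(d)$ is an ample line bundle generated by $\mathfrak d$, and the morphism defined by $\mathfrak d$ is an immersion on $Z_0^\circ$.
\end{lemma}

\begin{proof}
If $p\nmid m$, then $\Sym^m\sE^\vee$ is a direct summand of the $\sG$-module $\sE^\vee\otimes\Sym^{m-1}\sE^\vee$. As $\Hom_{\sG}(\sE,-)$ is exact, every invariant of degree $m$ lifts. So $C_m\subset C'$ for $p\nmid m$.

Next, $f^{|G|}\in C'$ for every $f\in C$. To see this, lift $f$ arbitrarily to $(\Sym\sE^\vee)[t,t^{-1}]$ and take its norm under $\sG$. The norm is invariant and commutes with base change, and the norm of an invariant is its $|G|$-th power \cite[Expos\'e V, \S4]{SGA3}.

Choose a multiple $e$ of $p$ such that $\bigoplus_mC_{me}$ is generated over $k[t]$ by a finite set $\Xi\subset C_e$. Put $d=e|G|$, and let $\mathfrak d$ be spanned by
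$$f^{|G|},\qquad z_j^{d-e}f,\qquad z_j^d\qquad(f\in\Xi,\ 1\leq j\leq c).$$
The elements of the first kind lie in $C'$ and have no common zero. The others are products of an element of $C_1$ and an element of $C_{d-1}$, so they lie in $C'$ as well. The ratios $f/z_j^e$ generate the coordinate ring of $\{z_j\neq0\}\subset Z$ over $k[t]$, and these open sets cover $Z^\circ$.
\end{proof}

\subsection{A family of surfaces over $k[[t]]$}\label{sec:surf}
Put $\kappa=k((t))$. Let $Z_0'\subset Z_0^\circ$ be the image of $V_0'\times\Omega$, with $V'$ as in Proposition \ref{borel}. It is open and dense in $Z_0^\circ$. Choose general elements $f_1,\dots,f_{n-2}\in\mathfrak d$, and let $S\subset Z\times_{\bA^1}\Spec k[[t]]$ be their zero scheme. By Proposition \ref{quotient}, Lemma \ref{system} and Bertini's theorem, $S_0$ is a smooth surface which is contained in $Z_0^\circ$ and meets $Z_0'$. By properness and the Jacobian criterion, $S$ lies over $Z^\circ$ and is smooth and projective over $k[[t]]$.

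By \eqref{generic}, the $f_i$ are $G_0$-invariant forms on $E\otimes\kappa$. Their zero scheme $Y\subset\bP(E)_\kappa$ is the inverse image of $S_\kappa$. It lies in $\Omega_\kappa$ and is a $G_0$-torsor over $S_\kappa$. Hence $Y$ is a complete intersection of dimension two. Such a scheme is geometrically connected and simply connected, whatever its singularities \cite[X 3.4 and XII 3.5]{SGA2}. The same holds for $\oY=Y/A$, as $A$ is infinitesimal. Therefore $S$ has geometrically connected fibres and
$$\pet(S_{\overline\kappa})=\oG.$$

Restrict the $L$-torsor $V^\circ\times\Omega\to Z^\circ$ to $S$ and divide by $A$. We get an $\oL$-torsor $\widetilde S\to S$ and an equivariant morphism $\widetilde S\to V^\circ$. The fibre of $\widetilde S_\kappa\to H_\kappa$ over $1$ is $\oY$, so Proposition \ref{group}(3) gives
\begin{equation}\label{induced}
\widetilde S_\kappa=(\oL^0\times\oY)/\oN.
\end{equation}
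The quotient $S'=\widetilde S/\oL^0$ is a finite \'etale cover of $S$ with group $\oG/\oN$ and generic fibre $\oY/\oN$.

\begin{proposition}\label{special}
The surface $S_0'$ is connected and simply connected.
\end{proposition}

\begin{proof}
The generic fibre of $S'$ is geometrically connected, with geometric fundamental group $\oN$. So $S_0'$ is connected, and $\pet(S_0')=\oN/N'$ for some normal subgroup $N'$. Lift the universal cover of $S_0'$ to a finite \'etale cover $S''\to S'$. After a finite extension of $k[[t]]$, which we omit from the notation, its generic fibre is $\oY/N'\to\oY/\oN$.

The schemes $\widetilde S$ and $\widetilde S\times_{S'}S''$ are torsors under the smooth connected group $\oL^0$ over $S'$ and $S''$. Their special fibres are therefore irreducible. Let $\sO^h$ be the henselization of the local ring of $\widetilde S$ at the generic point $\xi$ of its special fibre, and let $\mathcal K$ be the fraction field of $\sO^h$. The \'etale cover $\widetilde S\times_{S'}S''\to\widetilde S$ has only one point above $\xi$, so its pullback to $\mathcal K$ is connected.

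By \eqref{induced}, the $\oN$-torsor $\oL^0\times\oY\to\widetilde S_\kappa$ is both the pullback of $\oY\to S'_\kappa$ and the pullback of the Lang torsor. Thus the monodromy group of the Lang torsor over $\mathcal K$ surjects onto $\oN/N'$.

On the other hand $S_0$ meets $Z_0'$, so $\xi$ maps into the open subset $V_0'$ of $V_0^\circ$. Since $V'\to V^\circ$ is \'etale and $\sO^h$ is henselian, the morphism $\Spec\sO^h\to V^\circ$ lifts to $V'$. By Proposition \ref{borel} the monodromy group over $\mathcal K$ is solvable. So $\oN/N'$ is a solvable quotient of a perfect group, and $N'=\oN$.
\end{proof}

\subsection{Composing the degenerations}\label{sec:lift}
Let $K_0$ be the fraction field of $R_0$. By a \emph{triple} over a base we mean a smooth projective family, a relatively ample line bundle on it, and a finite \'etale cover of it.

\begin{lemma}\label{compose}
Let $\sT$ be a flat $R_0$-scheme of finite type carrying a triple $\sX'\to\sX$. Let $S'\to S$ be a triple over $k[[t]]$ whose generic fibre is the pullback of the former along a $\kappa$-point of $\sT\otimes k$. Then there exist a complete discrete valuation ring $R$, finite over $R_0$, and a lifting $X'\to X$ of $S_0'\to S_0$ to a triple over $R$, such that $X'_{\oK}\to X_{\oK}$ is a geometric fibre of $\sX'\to\sX$ over $\sT_{K_0}$.
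\end{lemma}

\begin{proof}
We may assume that $\sT$ is connected. We replace the line bundles by a common power which is very ample and has no higher cohomology on all fibres. We choose a basis of sections on $S$, and we replace $\sT$ by the bundle of bases of sections on the fibres of $\sX$. Then $\Spec k[[t]]$ and $\sT$ map to the Hilbert scheme of a projective space over $R_0$, and the two maps agree on a $\kappa$-point.

Let $\Lambda$ be the completed local ring of the Hilbert scheme at $[S_0]$. The universal family over $\Lambda$ is smooth, and $S_0'$ lifts uniquely to a finite \'etale cover of it \cite[X 2.1]{SGA1}. The pullback of this cover to $k[[t]]$ is $S'$. The fibre product $\sT_\Lambda$ of $\sT$ and $\Spec\Lambda$ over the Hilbert scheme is flat over $R_0$ and of finite type over $\Lambda$, and it has a distinguished $\kappa$-point $\tau$. The family over $\sT_\Lambda$ carries two \'etale covers, one from $\Lambda$ and one from $\sX'$, which agree over $\tau$. By properness they agree over the henselization at $\tau$, at least after an extension of the residue field.

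Take an irreducible component of $\sT_\Lambda$ through $\tau$. It has a dense open subset $\sT'$ on which $\varpi$ is invertible and over which the two covers have isomorphic geometric fibres. By Chevalley's theorem, the image of $\sT'$ in $\Spec\Lambda$ contains a nonempty open subset of its closure. This subset does not contain the closed point. The punctured spectrum of a noetherian local ring is Jacobson, so the subset contains a prime $\mathfrak q$ with $\dim\Lambda/\mathfrak q=1$. As $\varpi\notin\mathfrak q$, the complete local ring $\Lambda/\mathfrak q$ is finite over $R_0$. We let $R$ be its normalization and pull back the family and the cover from $\Lambda$.
\end{proof}

\begin{proof}[End of the proof of Theorem \ref{main}]
Consider the affine space over $R_0$ of $(n-2)$-tuples of elements of $(\Sym^d\sE^\vee)^{\sG}$, and the universal zero scheme $\sY$ over it. Let $\sT$ be the open subset over which $\sY$ has two-dimensional fibres (so that it is flat), $\sG$ acts freely on $\sY$, and $\sX=\sY/\sG$ is smooth. The line bundle $\sO_{\sY}(d)$ descends to a relatively ample line bundle on $\sX$. Let $\mathcal N\subset\sG$ be the inverse image of $\oN$ and put $\sX'=\sY/\mathcal N$. This is a triple over $\sT$.

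Since $f_i\in I[t,t^{-1}]$, the tuple $(f_1,\dots,f_{n-2})$ comes from a $\kappa$-point of $\sT\otimes k$. The fibre at this point is $S'_\kappa\to S_\kappa$, polarized by $\sO_Z(d)$. Let $X'\to X$ be given by Lemma \ref{compose}. The ring $R$ has residue field $k$ and the same characteristic as $R_0$.

The geometric generic fibre of $X'\to X$ has the form $Y_1/N\to Y_1/G$, where $Y_1$ is a complete intersection surface on which $G$ acts freely. Hence $\pet(X_{\oK})=G$, and $X'_{\oK}$ corresponds to the subgroup $N$. By Proposition \ref{special}, $X_k'$ is the universal cover of $X_k$. So $N$ is the kernel of $sp$.
\end{proof}

\section{Application: linear groups and the fundamental group scheme}\label{sec:app}

We first deduce the converse to Grothendieck's theorem. We need the following case of a result of Guralnick, Herzig, Taylor and Thorne, which depends on the classification of finite simple groups.

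\begin{theorem}[{\cite[Proposition 7]{GHTT12}}]\label{ghtt}
Let $\Gamma\subset\GL_n(k)$ be a finite quasi-$p$ group acting semisimply, and assume $p\geq2n+2$. Then $\Gamma$ is a quotient of $\mathbf H(\bF_p)$ for some simply connected semisimple group $\mathbf H$ over $\bF_p$.
\end{theorem}

\begin{proof}[Proof of Corollary \ref{converse}]
Necessity was explained in the introduction. Conversely let $N$ be a quasi-$p$ group. The kernel of the semisimplification of the given representation is a normal $p$-subgroup containing $O_p(N)$, so it equals $O_p(N)$. By Theorem \ref{ghtt}, $N/O_p(N)$ is a quotient of some $\mathbf H(\bF_p)$. Since $p\geq5$, the latter is a product of perfect central extensions of simple groups of Lie type. All its quotients are semisimple of Lie type, so Theorem \ref{main} applies.
\end{proof}

We now turn to the morphism $\psi$. Recall from \cite{AEG20} that $\pi(X,x)$ classifies pointed torsors over $X$ under finite flat $R$-group schemes. In characteristic $0$ the group of $\oK$-points of $\pi(X_K,x_K)$ is $\pet(X_{\oK})$. A section $x\in X(R)$ always exists in our situation, by Hensel's lemma.

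\begin{theorem}\label{psi}
Let $G$, $N$ and $X$ be as in Theorem \ref{main}, with $R$ of characteristic $0$ and $N$ perfect, and let $x\in X(R)$.
\begin{enumerate}
\item On $\oK$-points, $\psi:\pi(X_K,x_K)\to\pi(X,x)_K$ is the projection $G\to G/N$.
\item If $G=N$ is a simple group of Lie type, then $\pi(X,x)$ is trivial. Moreover, for every finite extension $R'$ of $R$ with fraction field $K'$, the universal cover of $X_{\oK}$ does not come from a torsor under a finite flat $R'$-group scheme over any proper model of $X_{K'}$.
\end{enumerate}
\end{theorem}

\begin{proof}
Consider a pointed torsor over $X$ under a finite flat group scheme $\Gamma$, and let $\varrho:G\to\Gamma(\oK)$ be the monodromy of its geometric generic fibre. The quotient of the torsor by the identity component $\Gamma^0$ is \'etale over $X$, so $\varrho(N)\subset\Gamma^0(\oK)$. This is a $p$-group and $N$ is perfect, hence $\varrho(N)=1$. Thus $N$ lies in the kernel of $\psi$. The cover with group $G/N$ extends to $X$, so $N$ is the whole kernel. As $\psi$ is faithfully flat \cite[Proposition 5.5]{AEG20}, we obtain (1).

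In the situation of (2), $\pi(X,x)$ is flat with trivial generic fibre, hence trivial. Suppose that the universal cover comes from a $\Gamma$-torsor over a proper model $X^\sharp$ of $X_{K'}$. Then $\Gamma^0(\oK)$ is a normal $p$-subgroup of $G$, so $\Gamma$ is \'etale. By the valuative criterion, the rational map from $X_{R'}$ to $X^\sharp$ is defined at the generic point of the special fibre. The cover is therefore unramified there, and by purity of the branch locus it extends to an \'etale cover of $X_{R'}$. This is impossible, because $X_k$ is simply connected.
\end{proof}

\begin{thebibliography}{GHTT12}

\bibitem[AC20]{AC20} M. Antei, J. Calvo-Monge, \emph{Extension of torsors and prime to $p$ fundamental group scheme}, arXiv:2006.06464.

\bibitem[AEG20]{AEG20} M. Antei, M. Emsalem, C. Gasbarri, \emph{Sur l'existence du sch\'ema en groupes fondamental}, \'Epijournal G\'eom. Alg\'ebrique 4 (2020).

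\bibitem[ABM21]{ABM21} B. Antieau, B. Bhatt, A. Mathew, \emph{Counterexamples to Hochschild--Kostant--Rosenberg in characteristic $p$}, Forum Math. Sigma 9 (2021).

\bibitem[Ba26]{Ba26} G. Bassan, \emph{Finite group schemes as fundamental group schemes of smooth projective varieties}, arXiv:2608.27246.

\bibitem[BK05]{BK05} M. Brion, S. Kumar, \emph{Frobenius splitting methods in geometry and representation theory}, Progr. Math. 231, Birkh\"auser, 2005.

\bibitem[Ek09]{Ek09} T. Ekedahl, \emph{Approximating classifying spaces by smooth projective varieties}, arXiv:0905.1538.

\bibitem[GLS98]{GLS98} D. Gorenstein, R. Lyons, R. Solomon, \emph{The classification of the finite simple groups, Number 3}, Math. Surveys Monogr. 40.3, AMS, 1998.

\bibitem[GHTT12]{GHTT12} R. Guralnick, F. Herzig, R. Taylor, J. Thorne, \emph{Adequate subgroups}, appendix to J. Thorne, \emph{On the automorphy of $l$-adic Galois representations with small residual image}, J. Inst. Math. Jussieu 11 (2012), 855--920.

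\bibitem[La76]{La76} R. G. Larson, \emph{Hopf algebra orders determined by group valuations}, J. Algebra 38 (1976), 414--452.

\bibitem[MFK94]{MFK94} D. Mumford, J. Fogarty, F. Kirwan, \emph{Geometric invariant theory}, third edition, Springer, 1994.

\bibitem[No94]{No94} M. V. Nori, \emph{Unramified coverings of the affine line in positive characteristic}, in: Algebraic geometry and its applications, Springer, 1994, 209--212.

\bibitem[PWZ11]{PWZ11} R. Pink, T. Wedhorn, P. Ziegler, \emph{Algebraic zip data}, Doc. Math. 16 (2011), 253--300.

\bibitem[Po86]{Po86} V. L. Popov, \emph{Contractions of actions of reductive algebraic groups}, Mat. Sb. 130 (1986), 310--334.

\bibitem[Ra79]{Ra79} M. Raynaud, \emph{``$p$-torsion'' du sch\'ema de Picard}, Ast\'erisque 64 (1979), 87--148.

\bibitem[Ra94]{Ra94} M. Raynaud, \emph{Rev\^etements de la droite affine en caract\'eristique $p>0$ et conjecture d'Abhyankar}, Invent. Math. 116 (1994), 425--462.

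\bibitem[Ra99]{Ra99} M. Raynaud, \emph{Sp\'ecialisation des rev\^etements en caract\'eristique $p>0$}, Ann. Sci. \'Ecole Norm. Sup. 32 (1999), 87--126.

\bibitem[Ri77]{Ri77} R. W. Richardson, \emph{Affine coset spaces of reductive algebraic groups}, Bull. London Math. Soc. 9 (1977), 38--41.

\bibitem[Se58]{Se58} J.-P. Serre, \emph{Sur la topologie des vari\'et\'es alg\'ebriques en caract\'eristique $p$}, Symposium internacional de topolog\'ia algebraica, M\'exico, 1958, 24--53.

\bibitem[SGA1]{SGA1} A. Grothendieck, \emph{Rev\^etements \'etales et groupe fondamental}, Lecture Notes in Math. 224, Springer, 1971.

\bibitem[SGA2]{SGA2} A. Grothendieck, \emph{Cohomologie locale des faisceaux coh\'erents et th\'eor\`emes de Lefschetz locaux et globaux}, North-Holland, 1968.

\bibitem[SGA3]{SGA3} M. Demazure, A. Grothendieck, \emph{Sch\'emas en groupes I}, Lecture Notes in Math. 151, Springer, 1970.

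\bibitem[St63]{St63} R. Steinberg, \emph{Representations of algebraic groups}, Nagoya Math. J. 22 (1963), 33--56.

\bibitem[St68]{St68} R. Steinberg, \emph{Endomorphisms of linear algebraic groups}, Mem. Amer. Math. Soc. 80, 1968.

\bibitem[Vi95]{Vi95} E. B. Vinberg, \emph{On reductive algebraic semigroups}, Amer. Math. Soc. Transl. Ser. 2, 169 (1995), 145--182.

\end{thebibliography}

\end{document}
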